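# A short proof of the Edelsbrunner–Nikitenko–Reitzner theorem on Poisson–Delaunay mosaics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelsbrunner, Nikitenko and Reitzner found the expected number of intervals of each type in the radius function of a Poisson–Delaunay mosaic, and they evaluated the constants in dimensions 2, 3 and 4. We give a short, self-contained proof of the whole theorem. The main point is that the maximal minors of a Gaussian $k\times(k+1)$ matrix are distributed as independent Gaussians times a common random factor. This replaces the case-by-case evaluation of the constants by one coefficient identity, valid in every dimension.

## 1. Introduction

### The theorem

Let $X$ be a stationary Poisson process of density $\rho>0$ in $\mathbb R^n$. A sphere is *empty* if no point of $X$ lies strictly inside it. The *Delaunay mosaic* consists of the non-empty sets $Q\subset X$ that lie on an empty sphere, and $\operatorname{Rad}(Q)$ is the radius of the smallest such sphere.

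An *interval* is a maximal family $[L,U]=\{Q: L\subseteq Q\subseteq U\}$ of Delaunay simplices on which $\operatorname{Rad}$ is constant. Its *type* is $(\dim L,\dim U)$. Its *center* and *radius* are those of the smallest empty sphere through $U$. Each vertex is an interval of radius $0$ by itself. Hence type $(0,0)$ has intensity $\rho$, and type $(0,k)$ does not occur for $k\ge1$.

Let $\nu_d$ be the volume of the unit ball in $\mathbb R^d$, with $\nu_0=1$, and let $\sigma_d=d\nu_d$ be its surface area. Let $\gamma(k,x)=\int_0^x t^{k-1}e^{-t}\,dt$. Throughout, $1\le k\le n$, $\;0\le\ell\le k$, and

$$m=n-k+1,\qquad \kappa=\frac{\sigma_n\sigma_{n-1}\cdots\sigma_{m}}{\sigma_1\sigma_2\cdots\sigma_k}.$$

For a $k$-simplex $\mathbf x=(x_0,\dots,x_k)$, put $\Delta(\mathbf x)=k!\operatorname{Vol}(\mathbf x)$. Its *circumcenter* $z(\mathbf x)\in\operatorname{aff}\mathbf x$ is the center of its smallest circumsphere. Let $\mathbf 1_j(\mathbf x)$ indicate that exactly $j$ facets are visible from $z(\mathbf x)$, that is, that exactly $j$ barycentric coordinates of $z(\mathbf x)$ are negative. In expectations, $\mathbf u=(u_0,\dots,u_k)$ consists of independent uniform points on $\mathbb S^{k-1}$.

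**Theorem A** (Edelsbrunner, Nikitenko and Reitzner [5]). *The expected number of intervals of type $(\ell,k)$ with center in a Borel set $\Omega$ and radius at most $r$ is*

$$\frac{\gamma(k,\rho\nu_nr^n)}{\Gamma(k)}\,C^n_{\ell,k}\,\rho\,|\Omega|,\tag{1}$$

*where*

$$C^n_{\ell,k}=\kappa\,\frac{\Gamma(k)\,n^{k-1}\,k!^{\,n-k}\,\sigma_k^{k+1}}{(k+1)\,\sigma_n^k}\;\mathbb E\big[\operatorname{Vol}(\mathbf u)^m\,\mathbf 1_{k-\ell}(\mathbf u)\big].$$

*For $n=2,3,4$, the matrices $(C^n_{\ell,k})_{1\le\ell\le k\le n}$, with rows indexed by $\ell$, are*

$$\begin{pmatrix}2&1\\&1\end{pmatrix},\qquad
\begin{pmatrix}4&\frac{9\pi^2}{16}-3&\frac{69\pi^2}{560}\\[2pt]&\frac{3\pi^2}{16}+3&\frac{3\pi^2}{8}\\[2pt]&&\frac{3\pi^2}{16}\end{pmatrix},\qquad
\begin{pmatrix}8&\frac{17}3&\frac{32}9&\frac53\\[2pt]&\frac{53}3&\frac{512}{27}&\frac{301}{27}\\[2pt]&&\frac{416}{27}&\frac{128}9\\[2pt]&&&\frac{128}{27}\end{pmatrix}.$$

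Since $\sigma_n=n\nu_n$, the constant can be written as

$$C^n_{\ell,k}=\frac{\kappa\,\sigma_k^{k+1}}{nk(k+1)\,\nu_n^k}\,M_\ell,\qquad M_\ell=\mathbb E\big[\Delta(\mathbf u)^m\,\mathbf 1_{k-\ell}(\mathbf u)\big].\tag{2}$$

### Previous work

The only proof of the full theorem that I know is the one in [5]; see also the thesis [9]. It derives (1) from the Mecke formula and three quoted results: the Bauer–Edelsbrunner description of intervals [1], the affine Blaschke–Petkantschin formula, and the circumsphere formula [11, Theorem 7.3.1].

Most of that proof is spent on the constants. In the arXiv version, it uses:

- an analysis of how reflecting vertices changes volume and visibility;
- Miles's formula for the volume moments of the cone over one facet;
- a lemma on the mixed moments of two cones, and a separate integral for three cones;
- Miles's formula [8] for the intensity of Delaunay $n$-simplices;
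- a relation between face numbers, justified by an appendix on boundary effects.

Later papers carry the method to spheres and to weighted mosaics [3, 4], and [10] surveys the changes of variables involved. Two related quantities are known in all dimensions by other methods. One is the expected face numbers [6], which are certain linear combinations of the $C^n_{\ell,k}$. The other is the expected Euler characteristic of the Boolean model (see [2] and [11, Chapter 9]), which encodes the diagonal constants $C^n_{k,k}$.

### What is new

Write $[s^m]$ for the coefficient of $s^m$, and put

$$\lambda_n=\frac{\sigma_{n+1}}{2\nu_n},\qquad P_n(s)=\sum_{p=0}^n\frac{\nu_p\,\sigma_{n+1-p}}{\sigma_{n+1}}\,s^p,\qquad C^n_{-1,k}=0.$$

**Theorem B.** *For all $1\le k\le n$ and $0\le \ell\le k$,*

$$C^n_{\ell,k}+(-1)^m\,C^n_{k-1-\ell,k}=\frac{m\,\lambda_n^k}{nk(k+1)}\binom{k+1}{\ell+1}\,[s^m]\,P_n(s)^{\ell+1}P_n(-s)^{k-\ell}.\tag{3}$$

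To my knowledge, this identity and the resulting evaluation of the constants are new. Its proof gives the mixed moments of any number of cones in one step. It needs no geometric analysis of reflections, no special integrals, no face relations and no boundary estimates.

For (1) we keep the strategy of [5], but we replace the three quoted results by short direct arguments. The same Jacobian also yields Miles's formula, which is the only other input needed for the constants.

Apart from calculus and linear algebra, we use three textbook tools: the Karush–Kuhn–Tucker (KKT) conditions for a convex function under affine constraints, the Cramér–Wold theorem, and the Mecke formula [7, Theorem 4.4]. The last states that, for measurable $h\ge0$,

$$\mathbb E\sum_{x_0,\dots,x_j\in X\text{ distinct}}h(\mathbf x,X)=\rho^{j+1}\int_{(\mathbb R^n)^{j+1}}\mathbb E\,h\big(\mathbf x,X\cup\{x_0,\dots,x_j\}\big)\,d\mathbf x .$$

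## 2. The counting formula

Almost surely, every non-empty $U\subset X$ with at most $n+1$ points has three properties: it is affinely independent, its circumcenter has non-zero barycentric coordinates, and its smallest circumsphere passes through no other point of $X$. Indeed, the exceptional tuples lie in zero sets of non-zero polynomials, so the Mecke formula excludes them. In particular, no sphere passes through $n+2$ points of $X$.

Let $U^+\subseteq U$ consist of the vertices at which the circumcenter has a positive barycentric coordinate. The first lemma, and the idea of using the KKT conditions, are from [1].

**Lemma 1.** *The intervals are exactly the families $[U^+,U]$, where $U\subset X$ is a simplex whose smallest circumsphere is empty. That sphere gives the center and radius of the interval.*

*Proof.* Fix a Delaunay simplex $Q$ and a vertex $q\in Q$. The centers $z$ of the empty spheres through $Q$ are defined by

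$$|z-q|^2-|z-x|^2\le0\quad(x\in X),\qquad\text{with equality for }x\in Q.$$

These constraints are affine in $z$, with gradients $2(x-q)$. So the strictly convex function $|z-q|^2$ has a unique minimizer subject to them.

Take a feasible $z$, and let $U\supseteq Q$ be the set of all points of $X$ on the corresponding sphere. Since $X$ is locally finite, only the constraints with $x\in U$ matter near $z$. By the KKT conditions, $z$ is the minimizer if and only if

$$z-q=\sum_{x\in U\setminus\{q\}}\zeta_x(x-q)\quad\text{with }\zeta_x\le0\text{ for all }x\in U\setminus Q.$$

This says that $z$ is the circumcenter of $U$ and that $U^+\subseteq Q$. Hence the families in the statement are exactly the classes of simplices with a common smallest empty sphere. They are maximal because, by uniqueness, nested simplices of equal radius have the same smallest empty sphere. ∎

Next come the two classical changes of variables, in the form we need. Let $f\ge0$ be a measurable function of $k+1$ points that depends only on their mutual distances. For $d\ge k$, put

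$$I_d(f)=\int_{(\mathbb R^d)^k}f(0,y_1,\dots,y_k)\,d\mathbf y.$$

Substituting $x_i=x_0+y_i$ and integrating over $x_0$ first gives, for every Borel set $B\subseteq\mathbb R^d$,

$$\int_{(\mathbb R^d)^{k+1}}\mathbf 1\{z(\mathbf x)\in B\}\,f(\mathbf x)\,d\mathbf x=|B|\,I_d(f).\tag{4}$$

**Lemma 2.** $I_n(f)=\kappa\,I_k(f\Delta^{n-k})$.

*Proof.* In $I_d(f)$, describe $y_i$ by its coordinates in the Gram–Schmidt basis of $\operatorname{span}(y_1,\dots,y_{i-1})$, together with a length $h_i$ and a direction in the orthogonal complement. In these variables, $f$ depends neither on the directions nor on $d$. Integrating out the directions leaves the weight $\prod_{i=1}^k\sigma_{d-i+1}h_i^{d-i}$. The ratio of the weights for $d=n$ and $d=k$ is $\kappa\,(h_1\cdots h_k)^{n-k}=\kappa\,\Delta^{n-k}$. ∎

**Lemma 3.** *Parametrize $(k+1)$-tuples in $\mathbb R^k$ or in $\mathbb S^k$ by a center $z$, a radius $t$ and unit tangent vectors $u_0,\dots,u_k$ at $z$:*

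$$x_i=z+tu_i\quad(t>0),\qquad\text{respectively}\qquad x_i=z\cos t+u_i\sin t\quad(0<t<\pi/2).$$

*Put $w(t)=t$, respectively $w(t)=\sin t$. Then, with respect to volume and surface measures,*

$$d\mathbf x=w(t)^{k^2-1}\,\Delta(\mathbf u)\,dz\,dt\,d\mathbf u .$$

*Proof.* On $\mathbb S^k$, omit one value of $z$ and identify the other tangent spaces with $\mathbb R^k$ by a smooth orthonormal frame. An affinely independent tuple in $\mathbb R^k$ lies on a unique sphere. A linearly independent tuple in $\mathbb S^k$ lies on the boundary of a unique cap smaller than a hemisphere. So the parametrization, restricted to $\Delta(\mathbf u)\ne0$, is injective and covers almost all tuples.

Split the motion of each $x_i$ into its radial part and the part tangent to the sphere of radius $t$ about $z$. Varying $u_i$ moves only $x_i$, and only tangentially, with stretch factor $w(t)$ in each of $k-1$ directions. Differentiating $\operatorname{dist}(z,x_i)=t$ shows that the radial part of $dx_i$ is $dt+\langle u_i,dz\rangle$. The Jacobian matrix is therefore block triangular. The tangential blocks contribute $w(t)^{(k-1)(k+1)}$. The radial block has rows $(1,u_i)$, so it contributes $\Delta(\mathbf u)$. ∎

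**Proof of (1).** Let $R(\mathbf x)$ be the circumradius, and put

$$f(\mathbf x)=\mathbf 1\{R(\mathbf x)\le r\}\;e^{-\rho\nu_nR(\mathbf x)^n}\;\mathbf 1_{k-\ell}(\mathbf x).$$

The exponential is the probability that the smallest circumsphere of $\mathbf x$ is empty. By Lemma 1, the Mecke formula, (4) and Lemma 2, the expected number of intervals is

$$\frac{\rho^{k+1}|\Omega|}{(k+1)!}\,I_n(f)=\frac{\rho^{k+1}|\Omega|}{(k+1)!}\,\kappa\,I_k(f\Delta^{n-k}).$$

Apply (4) to a unit cube in $\mathbb R^k$, and then use Lemma 3 and $\Delta(z+t\mathbf u)=t^k\Delta(\mathbf u)$:

$$I_k(f\Delta^{n-k})=\sigma_k^{k+1}M_\ell\int_0^r t^{nk-1}e^{-\rho\nu_nt^n}\,dt=\sigma_k^{k+1}M_\ell\,\frac{\gamma(k,\rho\nu_nr^n)}{n(\rho\nu_n)^k}.$$

This is (1) with the constant (2). ∎

We record two consequences. First, $C^n_{0,k}=0$, because type $(0,k)$ does not occur.

Second, following an idea of Miles [8], integrate the constant $1$ over $(\mathbb S^n)^{n+1}$ using Lemma 3. This gives

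$$\sigma_{n+1}^{n+1}=\sigma_{n+1}\,W_n\,\sigma_n^{n+1}\,\mathbb E\,\Delta(\mathbf u),\qquad W_n=\int_0^{\pi/2}\sin^{n^2-1}t\,dt.$$

For $k=n$ we have $m=\kappa=1$ and $\sum_\ell M_\ell=\mathbb E\,\Delta(\mathbf u)$. So (2) yields Miles's formula

$$\sum_{\ell=1}^nC^n_{\ell,n}=\frac{(2\lambda_n)^n}{n^2(n+1)\,W_n}.\tag{5}$$

## 3. Proof of Theorem B

**Step 1: barycentric coordinates are minors.** Define $a=(a_0,\dots,a_k)$ by

$$\langle a,y\rangle=\det\begin{pmatrix}y_0&\cdots&y_k\\u_0&\cdots&u_k\end{pmatrix}\qquad(y\in\mathbb R^{k+1}).$$

Thus $a_i=(-1)^i\det(u_j:j\ne i)$, which is almost surely non-zero. Let $S=\sum_i a_i$, and let $J$ be the number of positive $a_i$.

Taking $y=(1,\dots,1)$ gives $|S|=\Delta(\mathbf u)$. Taking for $y$ each of the other rows gives $\sum_i a_iu_i=0$. So when $S\neq0$, the circumcenter $0$ has barycentric coordinates $a_i/S$. Exactly $k-\ell$ of them are negative if and only if one of the events

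$$\{S>0,\ J=\ell+1\},\qquad\{S<0,\ J=k-\ell\}$$

occurs. Negating the first coordinate of every $u_i$ preserves the law of $\mathbf u$ and sends $a$ to $-a$. Hence each of the two events contributes half of $M_\ell$. Use the first event for $\ell$ and the second for $k-1-\ell$. With $M_{-1}=0$, we get

$$M_\ell+(-1)^mM_{k-1-\ell}=2\,\mathbb E\big[S^m;\,J=\ell+1\big].\tag{6}$$

**Step 2: the minors of a Gaussian matrix.** Normalize Gaussian vectors to have density $e^{-\pi|x|^2}$, and let $\chi_d$ denote the length of such a vector in $\mathbb R^d$. Polar coordinates give $\int_0^\infty t^{d-1}e^{-\pi t^2}dt=1/\sigma_d$, and therefore

$$\mathbb E\,\chi_d^{\,p}=\sigma_d/\sigma_{d+p}.\tag{7}$$

Let $R_0,\dots,R_k$ be copies of $\chi_k$, independent of each other and of $\mathbf u$. The matrix $G$ with columns $R_iu_i$ has independent Gaussian entries. Its signed minors are

$$b_i=a_i\prod_{j\ne i}R_j .$$

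We claim that

$$b\overset{d}{=}\chi_2\chi_3\cdots\chi_k\;\xi,\tag{8}$$

where $\xi$ is a Gaussian vector in $\mathbb R^{k+1}$ and all the factors are independent.

To see this, fix $y\ne0$. Then $\langle b,y\rangle$ is the determinant whose rows are $y$ and the $k$ rows of $G$. Its law is symmetric. Its absolute value is the product of the distances of each row from the span of the preceding rows, so it is distributed as $|y|\,\chi_k\chi_{k-1}\cdots\chi_1$ with independent factors. Likewise, $\langle\xi,y\rangle$ is symmetric, with absolute value distributed as $|y|\,\chi_1$. So the two sides of (8) have the same one-dimensional projections, and the Cramér–Wold theorem proves the claim.

Now fix signs $\varepsilon\in\{\pm1\}^{k+1}$ and integers $p_i\ge0$ with $\sum_i p_i=m$. The vectors $a$ and $b$ have the same signs, and

$$\prod_i b_i^{p_i}=\prod_i a_i^{p_i}\,\prod_i R_i^{m-p_i}.$$

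By (7), we have $\mathbb E\,R_i^{m-p_i}=\sigma_k/\sigma_{n+1-p_i}$ and $\mathbb E[\xi_i^{p_i};\operatorname{sgn}\xi_i=\varepsilon_i]=\varepsilon_i^{p_i}/\sigma_{p_i+1}$. Thus (8) gives all the mixed moments at once:

$$\sigma_k^{k+1}\,\mathbb E\Big[\prod_{i=0}^ka_i^{p_i};\ \operatorname{sgn}a=\varepsilon\Big]=\prod_{j=2}^k\frac{\sigma_j}{\sigma_{j+m}}\;\prod_{i=0}^k\varepsilon_i^{p_i}\,\frac{\sigma_{n+1-p_i}}{\sigma_{p_i+1}}.\tag{9}$$

**Step 3: summation.** We insert (9) into the expansion $S^m=m!\sum_{p}\prod_i a_i^{p_i}/p_i!$. The duplication formula for the Gamma function reads $p!\,\nu_p\,\sigma_{p+1}=2(2\pi)^p$. It gives

$$\frac{\sigma_{n+1-p}}{p!\,\sigma_{p+1}}=\frac{\sigma_{n+1}}{2(2\pi)^p}\,[s^p]P_n(s)
\qquad\text{and}\qquad
m!\,\kappa\prod_{j=2}^k\frac{\sigma_j}{\sigma_{j+m}}=\frac{m!\,\sigma_m\sigma_{m+1}}{2\sigma_{n+1}}=\frac{m(2\pi)^m}{\sigma_{n+1}}.$$

The powers of $2\pi$ cancel, and we obtain

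$$2\,\kappa\,\sigma_k^{k+1}\,\mathbb E\big[S^m;\ \operatorname{sgn}a=\varepsilon\big]=m\Big(\frac{\sigma_{n+1}}2\Big)^k\,[s^m]\prod_{i=0}^kP_n(\varepsilon_is).$$

Sum over the $\binom{k+1}{\ell+1}$ sign vectors with $\ell+1$ plus signs, and divide by $nk(k+1)\nu_n^k$. By (2) and (6), the result is (3). ∎

## 4. The constants for $n=2,3,4$

From $(\sigma_1,\dots,\sigma_5)=(2,\,2\pi,\,4\pi,\,2\pi^2,\,8\pi^2/3)$ we get

$$\begin{aligned}
\lambda_2&=2,& P_2(s)&=1+s+\tfrac12s^2,\\
\lambda_3&=\tfrac{3\pi}4,& P_3(s)&=1+\tfrac4\pi s+s^2+\tfrac4{3\pi}s^3,\\
\lambda_4&=\tfrac83,& P_4(s)&=1+\tfrac32s+\tfrac32s^2+s^3+\tfrac38s^4 .
\end{aligned}$$

Write the right side of (3) as $A\,T_\ell$, where $A=m\lambda_n^k/(nk(k+1))$. Multiplying the polynomials gives the following values. Blank entries are not needed.

| $(n,k)$ | $A$ | $T_k$ | $T_{k-1}$ | $T_{k-2}$ |
|---|---|---|---|---|
| $(2,1)$ | $1$ | $2$ | | |
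| $(2,2)$ | $1/3$ | $3$ | $3$ | |
| $(3,1)$ | $3\pi/8$ | $32/(3\pi)$ | | |
| $(3,2)$ | $\pi^2/16$ | $3+48/\pi^2$ | $9-48/\pi^2$ | |
| $(3,3)$ | $3\pi^3/256$ | $16/\pi$ | $32/\pi$ | |
| $(4,1)$ | $4/3$ | $6$ | | |
| $(4,2)$ | $8/9$ | $159/8$ | $51/8$ | |
| $(4,3)$ | $64/81$ | $39/2$ | $24$ | $9$ |
| $(4,4)$ | $256/405$ | $15/2$ | $45/2$ | $15$ |

Since $C^n_{-1,k}=C^n_{0,k}=0$, identity (3) gives

$$C^n_{k,k}=A\,T_k,\qquad C^n_{k-1,k}=A\,T_{k-1}.\tag{10}$$

These are the diagonals and superdiagonals of the three matrices in Theorem A. Four entries remain. The last column of the table gives

$$2\,C^4_{1,3}=\tfrac{64}9,\qquad C^4_{2,4}-C^4_{1,4}=\tfrac{256}{27}.$$

The Wallis integrals are $W_3=35\pi/256$ and $W_4=2048/6435$. So the sum (5) equals $24\pi^2/35$ for $n=3$ and $286/9$ for $n=4$. Subtracting the known entries,

$$C^3_{1,3}=\Big(\frac{24}{35}-\frac38-\frac3{16}\Big)\pi^2=\frac{69\pi^2}{560},\qquad
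C^4_{2,4}+C^4_{1,4}=\frac{286}9-\frac{128}9-\frac{128}{27}=\frac{346}{27}.$$

Hence $C^4_{1,3}=32/9$, $\;C^4_{1,4}=5/3$ and $C^4_{2,4}=301/27$. This completes the proof of Theorem A. ∎

**Remark.** The formulas (10) hold in every dimension. For example, for $n=5$ and $\lambda=15\pi/16$, the intensities of critical simplices of dimensions $0,\dots,5$ are $\rho$ times

$$1,\quad16,\quad2\lambda^2+40,\quad7\lambda^2+25,\quad\tfrac15\lambda^4+5\lambda^2,\quad\tfrac15\lambda^4 .$$

Their alternating sum is $0$, as the Morse relation requires. For $n\ge5$, equations (3) and (5) do not determine all the off-diagonal constants.
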